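# The classification of generalized Kähler solvmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension, the compact solvmanifolds that carry an invariant generalized Kähler structure. Up to finite covers, they are the products of a torus and of manifolds attached to dihedral extensions of totally real number fields. The dihedral group of order 6 gives Inoue surfaces and Oeljeklaus–Toma manifolds. The groups of order $4m+2\ge 10$ give new examples, with $m$-step nilradical, which are T-dual at the Lie algebra level to Hermitian symmetric spaces of $SU(m+1,m)$. The proof rests on a structure theorem for left-invariant generalized Kähler structures on arbitrary solvable Lie groups.

## 1. Introduction

A *generalized Kähler* (GK) structure is a metric $g$ with two orthogonal complex structures $J_\pm$ such that $H=d^c_+\omega_+=-d^c_-\omega_-$ is closed. It is *split* if $J_+$ and $J_-$ commute. A *solvmanifold* is a quotient $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice. A structure on it is *invariant* if its lift to $G$ is left-invariant.

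Hasegawa [H] proved that a Kähler solvmanifold is finitely covered by a torus. Fino and Paradiso [FP1] pointed out that no general restriction is known for GK solvmanifolds. The previous results concern special classes.

- A nilmanifold with an invariant GK structure is a torus (Cavalcanti [Ca]).
- There are classifications for four-dimensional groups (Boucetta–Mansouri [BM]) and six-dimensional almost abelian groups [FP1].
- There are obstructions and examples when the nilradical has codimension one (Fino–Paradiso [FP2], including non-split examples) or two (Brienza–Fino [BF]).
- Non-Kähler examples include Inoue surfaces (Apostolov–Gualtieri [AG]), torus bundles over them (Fino–Tomassini [FT]), and the pluriclosed Oeljeklaus–Toma manifolds (see [OT, SW]).

All previous compact examples known to me are two-step solvable. We solve the problem with no assumption on the dimension or the nilradical, and find examples of every derived length.

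### The building blocks

Let $n=2m+1\ge3$. For distinct $p,q\in\mathbb Z/n$, let $\ell(p,q)\in\{1,\dots,2m\}$ be the residue of $q-p$. Let $\mathfrak u_m^{\mathbb Z}$ be the Lie ring with basis $E_{pq}$, $\ell(p,q)\le m$, whose nonzero brackets are
$$[E_{pq},E_{qr}]=-[E_{qr},E_{pq}]=E_{pr}\qquad\text{when }\ell(p,q)+\ell(q,r)\le m .$$
It is $m$-step nilpotent of rank $mn$. It is generated by the $e_p=E_{p,p+1}$, and over a field any rescaling of these generators extends to an automorphism. The dihedral group $D_n$ of order $2n$ acts by automorphisms permuting the generators. It is generated by $e_p\mapsto e_{p+1}$ and by
$$\tau_0:E_{pq}\mapsto(-1)^{\ell(p,q)-1}E_{-q,-p},$$
which fixes $e_m$.

Let $\mathfrak u_m$ be the real form of $\mathfrak u_m^{\mathbb Z}\otimes\mathbb C$ with $\bar e_p=e_{-p-1}$. Let $\mathfrak t_m$ be the algebra of its derivations $e_p\mapsto z_pe_p$ with $\bar z_p=z_{-p-1}$ and $\sum z_p=0$. Real and imaginary parts give a splitting $\mathfrak t_m=\mathfrak a_m\oplus\mathfrak c_m$, with $\dim\mathfrak a_m=m$.

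A *dihedral datum* $L/k$ is a totally imaginary Galois extension $L$ of a totally real number field $k$, with an identification $\mathrm{Gal}(L/k)=D_n$. Put $d=[k:\mathbb Q]$ and
$$\mathfrak u_{L/k}=(L\otimes\mathfrak u_m^{\mathbb Z})^{D_n}.$$
Every complex conjugation of $L$ is conjugate to $\tau_0$, so $\mathfrak u_{L/k}\otimes_{\mathbb Q}\mathbb R=\mathfrak u_m^d$. The set $\exp(\mathcal O_L\otimes\mathfrak u_m^{\mathbb Z})^{D_n}$ generates a lattice $\Lambda$ in the corresponding nilpotent group.

The field $L^{\tau_0}$ has one real and $m$ complex places over each infinite place of $k$. Its units of norm $1$ over $k$ therefore form a group $\mathcal E\cong\mathbb Z^{dm}$. A unit $\eta\in\mathcal E$ acts by multiplying $\tau e_m$ by $\tau\eta$ for each $\tau\in D_n$. This automorphism preserves $\Lambda$ and lies in $\exp\mathfrak t_m^d$.

By Dirichlet's unit theorem, logarithms of a basis of $\mathcal E$ span a subspace $\mathfrak h\subset\mathfrak t_m^d$ projecting isomorphically onto $\mathfrak a_m^d$. Thus $\mathcal E\ltimes\Lambda$ is a lattice in the group of $\mathfrak h\ltimes\mathfrak u_m^d$. Call the quotient $X_{L/k}$. Its real dimension is $2dm(m+1)$.

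### Results

**Theorem A.** *Dihedral data exist for every $m\ge1$. Every product*
$$X_{L_1/k_1}\times\dots\times X_{L_r/k_r}\times T^{2e}\qquad(r,e\ge0)$$
*has an invariant GK structure. Conversely, every solvmanifold with an invariant GK structure has a finite cover diffeomorphic to a finite cover of such a product.*

**Theorem B.** *Let $G$ be a simply connected solvable Lie group with a lattice. It has a left-invariant GK structure if and only if*
$$\mathfrak g\cong\mathfrak h\ltimes(\mathfrak u_{m_1}\oplus\dots\oplus\mathfrak u_{m_r}\oplus\mathbb C^l),\tag{1}$$
*where $\mathfrak h$ is abelian and acts through a map $\mathfrak h\to\bigoplus\mathfrak t_{m_j}\oplus(i\mathbb R)^l$ whose projection to $\bigoplus\mathfrak a_{m_j}$ is onto with even-dimensional kernel. For every such structure, $(G,g,J_\pm)$ is the product of a split GK manifold and a Euclidean space with constant $J_\pm$.*

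For $m=1$, $X_{L/k}$ is an Oeljeklaus–Toma manifold, and an Inoue surface if $k=\mathbb Q$. Three consequences follow.

- In dimension six the only examples, up to finite covers, are $T^6$ and the products of an Inoue surface with $T^2$.
- The first non-abelian nilradical occurs in dimension twelve. The fundamental group of $X_{L/k}$ has derived length $1+\lceil\log_2(m+1)\rceil$, which is unbounded.
- Hitchin's Poisson tensor $[J_+,J_-]g^{-1}$ is always tangent to the flat factor.

Theorem C in §3 describes left-invariant GK structures on all solvable groups, with or without lattices. Non-invariant structures are not treated here, although by averaging it suffices in Theorem A that $J_\pm$ be invariant [BF].

## 2. Doubles and the existence statements

Let $\mathfrak d$ be a real Lie algebra with an invariant nondegenerate symmetric form $\langle\,,\rangle$, and put $C(x,y,z)=\langle[x,y],z\rangle$. We identify $\mathfrak d$ with $\mathfrak d^*$, and a skew endomorphism $K$ with the 2-form $\langle K\cdot,\cdot\rangle$. The symbol $\perp$ refers to $\langle\,,\rangle$.

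An orthogonal complex structure $I$ is *integrable* if $C$ vanishes on its $i$-eigenspace $L_I$. Equivalently,
$$C(x,y,z)=C(x,Iy,Iz)+C(Ix,y,Iz)+C(Ix,Iy,z).\tag{2}$$
A *GK algebra* is such a $\mathfrak d$ with commuting integrable $I,J$ for which $g=\langle\mathcal G\cdot,\cdot\rangle$ is positive definite, where $\mathcal G=-IJ$. On the eigenspaces $V_\pm$ of $\mathcal G$ we have $J=\pm I$.

We use Gualtieri's equivalence [G] in its invariant form. A left-invariant GK structure on $G$ makes $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$, with the $H$-twisted Courant bracket, a GK algebra. It contains the abelian ideal $P=\mathfrak g^*=P^\perp$.

Conversely, let $P=P^\perp$ be an ideal in a GK algebra $\mathfrak d$, and put $\mathfrak g=\mathfrak d/P$. An isotropic complement to $P$ identifies $\mathfrak d$ with $\mathfrak g\oplus\mathfrak g^*$, twisted by the restriction $H$ of $C$ to the complement. The Jacobi identity gives $dH=0$. So $G$ has a left-invariant GK structure, obtained by transporting $g$ and $I$ along $V_\pm\cong\mathfrak d/P$. Changing $P$ inside a fixed $\mathfrak d$ is infinitesimal T-duality; compare [CG, BGS].

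**Proposition 2.1.** *Every algebra (1) has a GK structure.*

*Proof.* Let $\mathfrak a_m\ltimes\mathfrak v_m$ be the Iwasawa subalgebra of $\mathfrak{su}(m+1,m)$. The complexification of $\mathfrak v_m$ is spanned by the matrix units $E_{pq}$ with $-m\le p<q\le m$. Conjugation exchanges $E_{p,p+1}$ and $E_{-p-1,-p}$. The diagonal Cartan subalgebra is $\mathfrak t_m$, with compact part $\mathfrak c_m$.

The group of $\mathfrak q=\mathfrak h\ltimes(\bigoplus\mathfrak v_{m_j}\oplus\mathbb C^l)$ thus acts simply transitively by holomorphic isometries on a product of Hermitian symmetric spaces and a complex Euclidean space. So $\mathfrak q$ is Kähler, and $\mathfrak d=\mathfrak q\ltimes\mathfrak q^*$ is a GK algebra.

The $E_{pq}$ with $q-p>m_j$, taken in all factors, span the complexification of an abelian ideal $\mathfrak i\subset\mathfrak q$. Hence $P=\mathfrak i\oplus\mathrm{Ann}(\mathfrak i)$ is an ideal of $\mathfrak d$ with $P=P^\perp$.

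Identify $\mathfrak v_m^*\otimes\mathbb C$ with the strictly lower triangular matrices by the trace form. The nonzero brackets of $\mathfrak v_m\ltimes\mathfrak v_m^*$ become
$$[E_{pq},E_{qr}]=E_{pr}\qquad\text{when }\ell(p,q)+\ell(q,r)<n.\tag{3}$$
The $E_{pq}$ in $P$ are those with $\ell(p,q)>m$. The quotient by them is $\mathfrak u_m$, so $\mathfrak d/P$ is the algebra (1). ∎

The cyclic symmetry of (3) was observed by Bar-Natan and van der Veen [BV]. It is what makes lattices possible here.

To obtain dihedral data, choose a prime $p\equiv1\pmod{7n}$. It splits in $\mathbb Q(\sqrt{-7})$, which has class number one and units $\pm1$. The ring class field of conductor $p$ is therefore cyclic of degree $p-1$ over $\mathbb Q(\sqrt{-7})$, and dihedral over $\mathbb Q$ [Co, §§7, 9]. Its subfield of degree $n$ over $\mathbb Q(\sqrt{-7})$ is a dihedral datum over $\mathbb Q$. This proves the existence statements in Theorems A and B.

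## 3. The structure of solvable GK algebras

**Theorem C.** *Let $\mathfrak d$ be a solvable GK algebra. There is an $I$-invariant, $g$-orthogonal decomposition $\mathfrak d=\mathfrak b\oplus F\oplus\mathfrak k$, with $\mathfrak b$ isotropic and $\mathfrak k=J\mathfrak b\cong\mathfrak b^*$, such that*
$$C=C_1+\sum\nolimits_\nu\xi_\nu\wedge K_\nu$$
*and the following hold.*

1. *$\mathfrak b$ is a subalgebra, Kähler for $(I,g)$. Some $\psi\in\mathfrak b^*$ satisfies $\psi([x,Ix])>0$ for all nonzero $x\in\mathfrak b$.*
2. *$(C_1,I,J)$ is a GK algebra. The only components of $C_1$ are the bracket of $\mathfrak b$ and a $J$-linear representation of $\mathfrak b$ on $F$.*
3. *The $\xi_\nu$ are $g$-orthonormal and span a central isotropic subspace of $F$. The $K_\nu$ are linearly independent commuting skew derivations. They preserve the three summands, commute with $I$ and $J$, and kill every $\xi_{\nu'}$.*

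In other words, up to rotations, $\mathfrak d$ is a double extension of an abelian algebra by a Kähler one.

The proof uses an explicit deformation modelled on the generalized Kähler–Ricci flow [ST]. The quantity $-\sigma$ below plays the role of generalized scalar curvature, as in the work of Fusi, Lafuente and Stanfield [FLS].

Let $\kappa$ be the Killing form of $\mathfrak d$ and $\mathfrak N$ its nilradical. Using full tensor norms, define
$$\sigma=\tfrac16|C|^2+\tfrac12\operatorname{tr}_g\kappa,\qquad\langle u,x\rangle=\tfrac12\operatorname{tr}(I\operatorname{ad}_x),\qquad M=-I\operatorname{ad}_u .$$
Note that $u$ and $M$ do not depend on $J$.

**Lemma 3.1.** *Let $\mathfrak d$ be a solvable GK algebra.*

*(a) $M$ is nilpotent, $I$-linear and $\langle\,,\rangle$-symmetric, and $\operatorname{tr}(\mathcal GM)=\sigma$.*

*(b) $\mathfrak j=\mathfrak N^\perp$ is central and isotropic, and $\sigma\ge0$. If $\sigma=0$ and $(\xi_\nu)$ is a $g$-orthonormal basis of $\mathfrak j$, then $C=\sum\xi_\nu\wedge K_\nu$ with $K_\nu=\operatorname{ad}(\mathcal G\xi_\nu)$. These $K_\nu$ commute with each other and with $I$ and $J$.*

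*Proof.* (a) Let $A_x=\frac12(\operatorname{ad}_x+I\operatorname{ad}_xI)$ be the $I$-antilinear part of $\operatorname{ad}_x$. Integrability says that $A_{Ix}=IA_x$. We have
$$\langle[u,x],y\rangle=\tfrac12\operatorname{tr}(I[\operatorname{ad}_x,\operatorname{ad}_y])=\operatorname{tr}(IA_xA_y),$$
so $\langle Mx,y\rangle=\operatorname{tr}(A_xA_y)$. This form is symmetric and $I$-invariant. Since $u$ is orthogonal to the centre, it lies in $[\mathfrak d,\mathfrak d]$. Hence $\operatorname{ad}_u$ and $M$ are nilpotent.

Let $x,y,z$ run over a $g$-orthonormal basis. Using $I\mathcal G=J$,
$$\sum\operatorname{tr}(\operatorname{ad}_xI\operatorname{ad}_xI)=\sum C(x,Iy,Iz)\,C(x,\mathcal Gy,\mathcal Gz)=\sum C(x,Jy,Jz)\,C(x,y,z).$$
By (2) for $J$, the last sum is $\frac13|C|^2$. Therefore $\operatorname{tr}(\mathcal GM)=\sum\operatorname{tr}A_x^2=\sigma$.

(b) The nilradical contains both $[\mathfrak d,\mathfrak d]$ and the centre, which are each other's orthogonals. So $\mathfrak j$ is central and isotropic.

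Put $E=(\mathfrak j+\mathcal G\mathfrak j)^\perp\cong\mathfrak N/\mathfrak j$, and let $K_\nu$ be the restriction of $C(\mathcal G\xi_\nu,\cdot,\cdot)$ to $E$. Then $\operatorname{tr}_g\kappa=\sum\operatorname{tr}K_\nu^2$, and $C=\sum\xi_\nu\wedge K_\nu+C''$ is an orthogonal decomposition. So
$$\sigma=\tfrac16|C''|^2+\tfrac12\sum\left(|K_\nu|^2+\operatorname{tr}K_\nu^2\right)\ge0 .$$
Equality forces $C''=0$ and each $K_\nu$ to be $g$-skew. The $K_\nu$ then commute with $\mathcal G$. They commute with each other because $[\mathcal G\mathfrak j,\mathcal G\mathfrak j]=0$.

For central $\xi$, integrability of $J$ shows that $\operatorname{ad}_{J\xi}$ commutes with $J$. Hence $A_{\mathcal G\xi}=-IA_{J\xi}$ anticommutes with $\mathcal G$. For $\xi=\xi_\nu$ it also commutes with $\mathcal G$, so it vanishes. Thus $K_\nu$ commutes with $I$, and so with $J$. ∎

### Proof of Theorem C

**Step 1: the deformation.** The spaces $V_\pm(t)=e^{\pm tM}V_\pm$ are $I$-invariant and mutually orthogonal. While $V_+(t)$ is positive definite, put $J_t=\pm I$ on $V_\pm(t)$. The automorphism $\exp(-it\operatorname{ad}_u)$ of $\mathfrak d_{\mathbb C}$ equals $e^{tM}$ on $L_I$ and $e^{-tM}$ on $\overline{L_I}$. It therefore carries $L_J$ to $L_{J_t}$, and $(I,J_t)$ is GK. We use the subscript $t$ for its associated quantities.

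Let $v(t)$ be the Gram determinant of the image under $e^{tM}$ of a basis of $V_+$. It is a polynomial, and
$$v'/v=\operatorname{tr}((1+\mathcal G_t)M)=\sigma_t\ge0 .$$
So $V_+(t)$ never degenerates for $t\ge0$, and $\sigma_t\to0$ as $t\to\infty$.

**Step 2: $M^2=0$.** We adapt Borel's Schwarz lemma argument for the monodromy theorem (see [S]). Regard $\mathfrak d$ as a complex vector space via $I$, and fix $t>0$.

Since $IM=\operatorname{ad}_u$ is skew, $e^{zM}V_+(t)$ is positive whenever $\operatorname{Re}z>-t$. It is thus the graph of a strict contraction $Z(z):V_+(t)\to V_-(t)$, holomorphic in $z$, with $Z(0)=0$. The Schwarz lemma gives $\|Z'(0)\|_t\le1/(2t)$ in operator norm.

Write $M=M'+M''$, with $M'$ preserving $V_\pm(t)$ and $M''$ exchanging them. Then $M'$ is $g_t$-symmetric, $M''$ is $g_t$-skew, and $Z'(0)=M''|_{V_+(t)}$. Hence $\|M''\|_t\le1/(2t)$. Since $\operatorname{tr}M^2=0$, the two parts have equal Hilbert–Schmidt norms. So $\|M\|_t=O(1/t)$.

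Also $\dot{\mathcal G}_t=2M''$, which gives $t^{-1}g_1\le g_t\le t\,g_1$ for $t\ge1$. Therefore $\|M^2\|_1\le t\|M^2\|_t=O(1/t)$, and $M^2=0$.

**Step 3: the limit.** Put $\mathfrak k=\operatorname{im}M$, which is isotropic and $I$-invariant. Put $\mathfrak b=\mathcal G\mathfrak k=J\mathfrak k$ and $F=(\mathfrak b+\mathfrak k)^\perp$, so that $\ker M=F\oplus\mathfrak k$. The form $\rho=\langle M\cdot,\cdot\rangle$ is nondegenerate on $\mathfrak b$. From $e^{tM}=1+tM$ we get
$$g_t=(g+t\rho)\oplus g|_F\oplus(g+t\rho)^{-1}\qquad\text{on }\mathfrak b\oplus F\oplus\mathfrak b^* .$$
In particular $\rho>0$ on $\mathfrak b$.

Give $\mathfrak b,F,\mathfrak k$ the degrees $-1,0,1$, and split $C=\sum C_d\in\Lambda^3\mathfrak d$ by degree. Let $h_t$ be multiplication by $t^{d/2}$ on vectors of degree $d$. Then $h_t^*g_t$ converges to a positive definite metric, and $h_t^*C=\sum t^{-d/2}C_d$.

Now $\kappa\in\operatorname{Sym}^2\mathfrak j$ and $\mathfrak j\subset\ker M$, so $\operatorname{tr}_{g_t}\kappa$ is bounded. As $\sigma_t\to0$, the norm $|C|_t$ is bounded too. Hence $C_d=0$ for $d<0$, that is,
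$$C(\mathfrak k,\mathfrak k,\mathfrak d)=0=C(\mathfrak k,F,F).\tag{4}$$

In the limit, $C_0$ defines a solvable GK algebra with $\sigma=0$. Its complex structures are $I$ and some $J_\infty$ that equals $J$ on $F$. This algebra is graded, so its nilradical contains $\mathfrak b+\mathfrak k$. The orthogonal $\mathfrak j_0$ of its nilradical therefore lies in $F$. Lemma 3.1(b) gives
$$C_0=\sum\xi_\nu\wedge K_\nu ,$$
where $(\xi_\nu)$ is an orthonormal basis of $\mathfrak j_0$. The $K_\nu$ are linearly independent, commute, and are semisimple with imaginary eigenvalues. They preserve degrees, $I$ and $J|_F$, and they kill $\mathfrak j_0+\mathcal G\mathfrak j_0$.

**Step 4: the $K_\nu$ preserve the whole structure.** Let $\omega\in\Lambda^2\mathfrak k$ be the restriction of $\langle J\cdot,\cdot\rangle$ to $\mathfrak b$. Apply (2) for $J$, together with (4), to arguments in $(\mathfrak b,\mathfrak b,\mathfrak b)$, $(\mathfrak b,F,F)$ and $(F,\mathfrak b,\mathfrak b)$. This gives
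$$C_3=0,\qquad \iota_bC_1|_F\text{ is }J\text{-invariant for }b\in\mathfrak b,\qquad C_2=-\sum J\xi_\nu\wedge K_\nu\omega .\tag{5}$$

For dual bases $f_a,f^a$ put $\{\beta,\beta'\}=\sum\iota_{f_a}\beta\wedge\iota_{f^a}\beta'$. The Jacobi identity is $\{C,C\}=0$. Up to sign, $d_0=\{C_0,\cdot\}$ is the Chevalley–Eilenberg differential of $C_0$.

For $\lambda=\sum\lambda_\nu\xi_\nu\in\mathfrak j_0$, let $\beta^\lambda$ be the component of a form $\beta$ on which each $K_\nu$ acts by $i\lambda_\nu$. Then
$$d_0\beta^\lambda=\sum K_\nu\wedge\iota_{\xi_\nu}\beta^\lambda-i\lambda\wedge\beta^\lambda.\tag{6}$$
Fix $\lambda\ne0$. By Cartan's formula, a $d_0$-closed form of weight $\lambda$ is $d_0$ of a multiple of its contraction with $\mathcal G\lambda$.

The Jacobi identity in degree one says $d_0C_1=0$. So $C_1^\lambda=d_0\phi$ for some $\phi\in(F\wedge\mathfrak k)_{\mathbb C}$ of weight $\lambda$. By (5) and (6), $\lambda\wedge\iota_b\phi$ is $J$-invariant for every $b\in\mathfrak b_{\mathbb C}$. Hence
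$$\phi=\lambda\wedge w+J\lambda\wedge w'\qquad\text{with }w,w'\in\mathfrak k_{\mathbb C}.$$

If moreover $b\in L_I$, then $\iota_bC_1^\lambda$ vanishes on $L_I$. So do the $K_\nu$, and hence so does $\langle w',b\rangle\,\lambda\wedge J\lambda$. But the null vector $\lambda$ has nonzero components in both $V_\pm$, so $\lambda\wedge J\lambda$ is not $I$-invariant. Thus $\langle w',b\rangle=0$. The same holds for $b\in\overline{L_I}$, so $w'=0$. Now (6) gives $C_1^\lambda=0$. Therefore $C_1$ has weight zero.

In degree two the Jacobi identity reads $2d_0C_2=-\{C_1,C_1\}$, so $d_0C_2^\lambda=0$. Hence $C_2^\lambda=\lambda\wedge\chi$ for some $\chi\in\Lambda^2\mathfrak k_{\mathbb C}$. By (5), also $C_2^\lambda=-iJ\lambda\wedge\omega^\lambda$. Since $\lambda$ and $J\lambda$ are independent, $\omega^\lambda=0$. It follows that the $K_\nu$ commute with $J$, that $C_2=0$, and that $\{C_1,C_1\}=0$.

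Next we show that the $\xi_\nu$ are central. For $f\in F$, the operator $\operatorname{ad}_f$ is block triangular, with diagonal blocks given by $C_0$. So it is nilpotent exactly when $f\perp\mathfrak j_0$. This shows that $\mathfrak j_0$ is the projection of $\mathfrak j\subset F\oplus\mathfrak k$ to $F$. Given $\xi\in\mathfrak j_0$, we can therefore choose $w\in\mathfrak k$ with $\xi+w$ central. Then
$$\iota_\xi C_1=-\iota_wC_0=\sum\xi_\nu\wedge K_\nu w .$$
The left side has weight zero, and the right side has no component of weight zero. So both vanish, and $\xi$ is central.

Finally, $\mathfrak b$ is a subalgebra because $C_2=C_3=0$. Equation (2) for $J$ on $(\mathfrak k,\mathfrak b,\mathfrak b)$ says that $d\omega=0$, so $\mathfrak b$ is Kähler. The form $\psi=\langle u,\cdot\rangle$ satisfies $\psi([x,Ix])=\rho(x,x)$. Both $C$ and $C_0$ satisfy (2) for $I$ and $J$, hence so does $C_1$. ∎

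## 4. Weights

We need the classical structure theory of solvable Kähler algebras.

**Theorem 4.1** (Piatetski-Shapiro [PS, Ch. 2], Dorfmeister [D]). *Let $(\mathfrak s,I,g)$ be a solvable Kähler Lie algebra with a form $\psi$ such that $\psi([x,Ix])>0$ for $x\neq0$. The orthogonal complement $\mathfrak a$ of $[\mathfrak s,\mathfrak s]$ is abelian. It has a basis $(a_i)$, with dual basis $(\alpha_i)$, giving an orthogonal decomposition*
$$\mathfrak s=\mathfrak a\oplus\bigoplus_i\mathbb Rx_i\oplus\bigoplus_k\mathfrak s_{\alpha_k/2}\oplus\bigoplus_{k>j}\mathfrak s_{(\alpha_k\pm\alpha_j)/2},\qquad x_i=Ia_i .$$
*For $a\in\mathfrak a$ one has $[a,x_i]=\alpha_i(a)x_i$. On $\mathfrak s_\mu$ one has $\operatorname{ad}_a=\mu(a)+D_a$, where $D_a$ is a skew $I$-linear derivation preserving the decomposition. The map $I$ preserves $\mathfrak s_{\alpha_k/2}$, and it maps $\mathfrak s_{(\alpha_k-\alpha_j)/2}$ onto $\mathfrak s_{(\alpha_k+\alpha_j)/2}$ by $IT=[T,x_j]$.*

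The case $D=0$ is the structure theorem for normal $j$-algebras. The general case follows from Dorfmeister's theorem that every solvable Kähler algebra is a modification of the semidirect product of a normal $j$-algebra with an abelian Kähler ideal $\mathfrak f$. A modification adds $D_xy-D_yx$ to the original bracket $[\,,]_0$, where the $D_x$ are commuting skew $I$-linear derivations that vanish for $x\in[\mathfrak s,\mathfrak s]_0+D_{\mathfrak s}\mathfrak s$.

Our hypothesis forces $\mathfrak f=0$. Indeed, the $D_x$ preserve $\mathfrak f$, since it is the largest abelian $I$-invariant ideal. If $\mathfrak f\ne0$, take a nonzero $x$ in $D_{\mathfrak s}\mathfrak f$, or in $\mathfrak f$ if that space is zero. Then $[x,Ix]=0$, a contradiction. Note also that any skew derivation kills $\mathfrak a$, because it preserves $\mathfrak a$ and takes values in the nilradical.

Return to Theorem C. Let $\mathfrak s=\mathfrak b\ltimes(\mathbb Ra_\infty\oplus F\oplus\mathbb Rx_\infty)$, where $\mathfrak b$ acts only on $F$, and
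$$[f,f']=\langle Jf,f'\rangle x_\infty,\quad[a_\infty,f]=\tfrac12f,\quad[a_\infty,x_\infty]=x_\infty,\quad Ia_\infty=x_\infty .$$
This algebra is Kähler, with Kähler form $\omega+x_\infty^*([\cdot,\cdot])$. Theorem 4.1 applies with $\psi+x_\infty^*$.

Since $a_\infty\in\mathfrak a$ and $\mathbb Rx_\infty$ is an ideal, $a_\infty$ is one of the $a_i$. It can be placed last, because $\operatorname{ad}a_\infty$ has no negative eigenvalue. The others, $a_1,\dots,a_s$, lie in $\mathfrak b$. Regard $\alpha_1,\dots,\alpha_s$ as elements of $\mathfrak k=\mathfrak b^*$, and put $\tilde x_i=\mathcal Gx_i$.

For $j<k$ in $\{0,1,\dots,s,\infty\}$ and signs $\epsilon,\delta$, we define *blocks* $B(k^\epsilon j^\delta)\subset\mathfrak d$. Signs attached to $0$ or $\infty$ are ignored. With $\alpha_0=0$, put
$$B(k^+j^\delta)=\mathfrak s_{(\alpha_k+\delta\alpha_j)/2},\qquad B(k^-j^{-\delta})=\mathcal GB(k^+j^\delta).$$
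The blocks with $k=\infty$ make up $F$. For them the two formulas agree, because $\langle\,,\rangle$ pairs opposite real weights of $a_1,\dots,a_s$. From now on set $\alpha_\infty=0$ too.

The $K_\nu$ extend to skew derivations of $\mathfrak s$, so they kill the $a_i$. Thus the operators
$$S_x=\sum\langle\alpha_i,x\rangle\operatorname{ad}a_i+\sum\langle\xi_\nu,x\rangle K_\nu\qquad(x\in\mathfrak d)$$
are commuting semisimple derivations preserving the blocks. Their weights $\lambda\in\mathfrak d_{\mathbb C}^*$ grade $\mathfrak d_{\mathbb C}$.

The semisimple part of $\operatorname{ad}(\mathcal G\xi_\nu)$ is $K_\nu$. Also $\operatorname{ad}_x$ is nilpotent for $x$ in $[\mathfrak b,\mathfrak b]$, $F\cap\mathfrak j_0^\perp$ or $\mathfrak k$. Hence every ideal is graded, the weights are the characters given by Lie's theorem, and $\mathfrak N^\perp=\operatorname{span}(\alpha_i,\xi_\nu)$.

**Proposition 4.2.**

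**(R1)** *$\mathfrak d$ is the $g$-orthogonal sum of the blocks and the spaces $\operatorname{span}(a_i,\alpha_i,x_i,\tilde x_i)$. These four vectors have weights $0,0,\alpha_i,-\alpha_i$. Weights in $B(k^\epsilon j^\delta)$ have real part $(\epsilon\alpha_k+\delta\alpha_j)/2$. On blocks, $I$ reverses $\delta$ and $J$ reverses $\epsilon$. Also $I\alpha_i\in\mathbb R\tilde x_i$ and $J\alpha_i\in\mathbb Rx_i$.*

**(R2)** *Modulo $\mathfrak N^\perp$ one has $[x,y]=S_xy-S_yx+C'(x,y,\cdot)$, where the 3-form $C'$ has only the components*
$$C'\big(x_j,B(k^\epsilon j^-),B(k^{-\epsilon}j^-)\big),\qquad C'\big(\tilde x_k,B(k^+j^\delta),B(k^+j^{-\delta})\big),$$
$$C'\big(B(k^\epsilon i^-),B(i^+j^\delta),B(k^{-\epsilon}j^{-\delta})\big)\qquad(j<i<k).$$
*The first two are nondegenerate pairings.*

**(R3)** *If $T\in B(k^+i^-)$ and $Y\in B(i^+j^-)$ are nonzero, then so is $[T,Y]\in B(k^+j^-)$.*

*Proof.* (R1) follows from Theorem 4.1 and $J=I\mathcal G$.

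For (R2), take $C'=C_1-\sum\alpha_i\wedge\operatorname{ad}a_i$. Its arguments lie in $(\mathfrak b,\mathfrak b,\mathfrak k)$ or $(\mathfrak b,F,F)$, and their real weights must sum to zero. This leaves the listed components. Nondegeneracy follows from $IT=[T,x_j]$ and $\psi([Y,IY])>0$.

For (R3), work in $\mathfrak s$. There $[Y,IY]=cx_i$ with $c\ne0$, and $\operatorname{ad}_T^2$ kills $Y$ and $IY$ for weight reasons. So $2[[T,Y],[T,IY]]=c\operatorname{ad}_T^2x_i=c[T,IT]\ne0$. ∎

These three properties have a *mirror symmetry*. They are preserved if we reverse the order of the indices, change all signs and the $\alpha_i$ to their opposites, and exchange $x_i\leftrightarrow\tilde x_i$ and $I\leftrightarrow J$.

## 5. The effect of a lattice

Now let $\mathfrak g=\mathfrak d/P$, and let $\Gamma\subset G$ be a lattice. We have $\mathfrak N^\perp\subset P\subset\mathfrak N$. The nilradical of $\mathfrak g$ is $\mathfrak n=\mathfrak N/P$, with group $N$. By theorems of Mostow and Malcev, $\Gamma\cap N$ is a lattice in $N$ and defines a rational form $\mathfrak n_{\mathbb Q}$ [R, Chs. II–III]. We complexify tacitly when speaking of weights.

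### The Galois action

Each weight $\lambda$ integrates to a character $e^\lambda$ of $G$. Its values on $\Gamma$ are algebraic units, since $\operatorname{Ad}\Gamma$ preserves a lattice in $\mathfrak n_{\mathbb Q}$. Let $\mathbb X$ be the group generated by the $e^\lambda|_\Gamma$, tensored with $\mathbb Q$ and written additively.

From now on we grade $\mathfrak d$, $\mathfrak g$ and $\mathfrak n$ by $\mathbb X$. Real parts of weights remain well defined, because $\Gamma$ is cocompact. Let $\Phi$ and $\Delta=\Phi\cup-\Phi$ be the sets of nonzero weights of $\mathfrak n$ and $\mathfrak d$. Since $P\cong\mathfrak g^*$,
$$\dim\mathfrak d_\mu=\dim\mathfrak n_\mu+\dim\mathfrak n_{-\mu}\qquad(\mu\ne0).\tag{7}$$
In particular, **a weight in $\Delta$ with zero real part has even multiplicity**, since then $\bar\mu=-\mu$.

Pass to a subgroup of finite index, so that weights equal in $\mathbb X$ give equal characters of $\Gamma$. Choose $\gamma\in\Gamma$ on which distinct elements of $\Delta\cup\{0\}$ take distinct values.

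After conjugating $\Gamma$, we may assume that $\gamma$ lies in the connected subgroup $G_0$ with Lie algebra $\mathfrak g_0$. Indeed, $G=G_0N$. The components of $\gamma$ of nonzero weight can be removed successively along the lower central series of $N$, because $\operatorname{Ad}\gamma-1$ is invertible on the corresponding graded pieces.

The $\mathfrak n_\mu$ are now the generalized eigenspaces of $\operatorname{Ad}\gamma$. So $\operatorname{Aut}(\mathbb C)$, acting on $\mathfrak n_{\mathbb Q}\otimes\mathbb C$, preserves brackets and permutes the $\mathfrak n_\mu$. It acts on $\mathbb X$ through a finite group $\Pi$ containing complex conjugation $c$. The only rational units are $\pm1$, so
$$\mathbb X^\Pi=0.\tag{8}$$

### Step 1: a root system of type A

By (R1) and (R2), the reflections $s_i\mu=\mu-2\operatorname{Re}\mu(a_i)\,\alpha_i$ preserve $\Delta$ with multiplicities. Together with $\Pi$ they generate a finite group $W$. Put $R=W\{\alpha_1,\dots,\alpha_s\}$ and call its elements *roots*.

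By (R1), $R$ is a simply laced root system in its span. Choose a $W$-invariant inner product in which the roots have squared length $2$. Then $(\mu,\alpha_i)=2\operatorname{Re}\mu(a_i)$, and
$$(\mu,\beta)\in\{0,\pm1\}\qquad\text{for }\beta\in R,\ \mu\in\Delta\setminus\{\pm\beta\}.\tag{9}$$
The $\alpha_i$ are mutually orthogonal, and $c=-s_1\cdots s_s$.

Every root $\beta$ has multiplicity one. By (7), exactly one of $\pm\beta$ lies in $\Phi$, and $\operatorname{Re}\beta\neq0$. So the $\alpha_i$ form a maximal orthogonal set of roots.

In a simply laced system all such sets are conjugate under the Weyl group: match one root and apply induction to its orthogonal complement. If $R$ contained a subsystem of type $D_4$, some root would therefore be non-orthogonal to three of the $\alpha_i$. This contradicts (R1). Hence each component $A$ of $R$ has the form $\{\epsilon_p-\epsilon_q\}$, with $p\neq q$ in a set of $n$ vertices.

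Draw an arc $p\to q$ when $\epsilon_p-\epsilon_q\in\Phi$. This orients the complete graph. By (8), the elements of $\Phi\cap R$ sum to zero. So every vertex has the same number $m$ of incoming and outgoing arcs, and $n=2m+1\ge3$. On $A$ we have $c=-\iota$, where $\iota$ is an involution of the vertices with a single fixed point, called $0$.

### Step 2: every arc is $\Pi$-conjugate to some $\pm\alpha_i$

The stabilizer of $A$ in $\Pi$ acts on $A$ as $O\cup Oc$, where $O$ is a group of vertex permutations preserving the arcs. An involution in $O$ would reverse an arc, so $|O|$ is odd.

For $\alpha_i\in A$, the $O$-orbit of $\alpha_i$ sums to zero by (8). So the two endpoints of $\alpha_i$ lie in the same $O$-orbit. Each orbit is therefore $\iota$-stable and of odd size, and so contains $0$. Thus $O$ is transitive.

Let $p=o(0)\ne0$ with $o\in O$, and put $\iota'=o\iota o^{-1}$. The element $\iota'\iota\in O$ has odd order, so it equals $h^4$ for one of its own powers $h$. Then $\iota'=h^2\iota h^{-2}$, so $h^2(0)=p$. The involution $h\iota h^{-1}=h^2\iota$ exchanges $0$ and $p$. Hence $\epsilon_0-\epsilon_p=\pm h\alpha_i$ for some $i$. Transitivity gives the claim.

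### Step 3: the arcs form a circle

We claim that for $\beta\in\Phi\cap R$ and $(\mu,\beta)=1$,
$$v\in\mathfrak n_\mu,\quad[v,\mathfrak n_{\beta-\mu}]=0\quad\Longrightarrow\quad v\in[\mathfrak n_\beta,\mathfrak n_{\mu-\beta}].\tag{10}$$
By Step 2 and mirror symmetry we may take $\beta=\alpha_i$. Lift $v$ to $\mathfrak d_\mu$. Since $P\cap\mathfrak d_\beta=0$, the hypothesis gives $[\tilde x_i,v]=0$. By (R2), $v$ then lies in $\bigoplus B(k^\epsilon i^+)$, which is contained in the image of $\operatorname{ad}x_i$. This proves (10).

Suppose $p\to q\to r$ and $p\to r$. Apply (10) with $\beta=\epsilon_p-\epsilon_q$ and $\mu=\epsilon_p-\epsilon_r$. It shows that the root spaces of $p\to q$ and $q\to r$ have nonzero bracket. Since $\mathfrak n$ is nilpotent, the out-neighbours of a vertex can contain no oriented triangle, and neither can its in-neighbours. Both sets are therefore linearly ordered by the arcs.

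Such an orientation is known to be circular; here is the argument. Let $p^+$ be the first out-neighbour of $p$. The out-neighbours of $p^+$ are the other out-neighbours $q$ of $p$, together with one vertex $r$ satisfying $r\to p$. If $r\to q$, then $p,p^+,r$ would be an oriented triangle of in-neighbours of $q$. So $r$ comes last. By induction, the out-neighbours of $p$ are its first $m$ iterates under $p\mapsto p^+$. A cycle of this map is closed under taking out-neighbours, so it has $2m+1$ elements.

We can thus label the vertices by $\mathbb Z/n$, so that $p\to q$ exactly when $\ell(p,q)\le m$. Then $\iota(p)=-p$, and $O$ is the full group of rotations.

Call the arcs $p\to p+1$ *simple*. They are not sums of two arcs, so their root spaces are not in the image of $\operatorname{ad}x_j$ or $\operatorname{ad}\tilde x_j$ applied to a block. By (R2),
$$\text{every non-real simple arc has its root space in a block }B(k^+j^-).\tag{11}$$

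### Step 4: $\Delta=R$

Call the elements of $\Delta\setminus R$ *extra*. By (9), an extra weight pairs with each component as $\sum_{p\in Q}\epsilon_p$ does, for some set of vertices $Q$. Since $n$ is odd, the Weyl group moves $Q$ to an $\iota$-stable set. So an extra weight is $W$-conjugate to a weight with zero real part. Hence **extra weights have even multiplicity**.

Fix a component $A$, and consider the simple arcs $\theta=\epsilon_0-\epsilon_1$ and $\bar\theta=\epsilon_{-1}-\epsilon_0$. By (11), their root spaces lie in some $B(i^+0)$ or $B(\infty\, i^-)$. By mirror symmetry we may assume the former. Then $\theta+\bar\theta=\alpha_i$.

*(a) We have $\dim B(i^+0)=2$.*

The only roots with real part $\alpha_i/2$ are $\theta$ and $\bar\theta$. Let $Y$ be the sum of the extra weight spaces of $B(i^+0)$, and let $v\in Y$ have weight $\mu$. As $(\mu,\alpha_i)=1$, we may assume after conjugating that $(\mu,\theta)=1$.

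The weights $\pm(\mu-\theta)$ are nonzero with zero real part, so their spaces lie in $B(\infty\,0)\cap\mathfrak N$. By (R2),
$$[B(i^+0),B(\infty\,0)\cap\mathfrak N]\subset B(\infty\, i^+).$$
The right side does not meet $\mathfrak d_\theta$, so $[v,\mathfrak d_{\theta-\mu}]=0$. Now (10) gives
$$v\in[\mathfrak d_\theta,\mathfrak d_{\mu-\theta}]+P\subset B(\infty\,i^+)+P .$$

The form $C(\tilde x_i,\cdot,\cdot)$ vanishes on $B(\infty\,i^+)+P$, because $\tilde x_i$ commutes with the first summand and $P$ is abelian. But by (R2) it is nondegenerate on $Y$, since it pairs $\mu$ with the extra weight $-s_i\mu$. Hence $Y=0$.

*(b) If $\mu$ is extra and $(\mu,\theta)=1$, then $[\mathfrak n_\mu,\mathfrak n_{\theta-\mu}]=0$.*

The weight $\theta-\mu=-s_\theta\mu$ is extra too. By (R2), a nonzero bracket landing in $B(i^+0)$ requires an index $0<j<i$ such that $B(j^+0)\ne0$ and $B(i^+j^-)$ contains an extra weight $\mu'$. We have $\bar\mu'\ne\mu'$, because the integers $(\mu',\theta)$ and $(\bar\mu',\theta)$ sum to $1$. Both weight spaces lie entirely in $B(i^+j^-)$ and have even dimension. So $\dim B(i^+j^-)\ge4$. But (R3) embeds $B(i^+j^-)$ in $B(i^+0)$, contradicting (a).

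*(c) There are no extra weights.*

The Galois group is transitive on the simple arcs of $A$, so (b) holds for each of them. Let $\mu$ be extra and not orthogonal to $A$. The simple arcs span $A$ and sum to zero, so $(\mu,\beta)=1$ for one of them. By (b) and (10),
$$\mathfrak n_\mu=[\mathfrak n_\beta,\mathfrak n_{\mu-\beta}].$$
The weight $\mu-\beta$ is again extra and not orthogonal to $A$. Iterating and using nilpotency gives $\mathfrak n_\mu=0$. Likewise $\mathfrak n_{-\mu}=0$, contradicting $\mu\in\Delta$.

So every extra weight is orthogonal to $R$, and all its Galois conjugates have zero real part. By Kronecker's theorem its character takes values in roots of unity. It is then zero in $\mathbb X$, which is impossible. Hence $\Delta=R$.

### Step 5: each component gives a copy of $\mathfrak u_m$

Keep the normalization of Step 4. For $1\le p\le m$, define $i_p$ by $\alpha_{i_p}=\pm(\epsilon_{-p}-\epsilon_p)$. Apply (11) successively to $1\to2,\ \dots,\ m-1\to m$. This shows that all these signs are $+$ and that $i_1<\dots<i_m$.

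Put $i_0=0$. By (R3), the blocks $B(i_q^+i_p^-)$ are nonzero for $0\le p<q\le m$. Each has dimension two and contains both roots with its real part. In particular $B(\infty\,i_q^\pm)=0$.

Let $\mathfrak v$ be the sum of the lines $\mathbb Rx_{i_q}$ and the blocks $B(i_q^+i_p^\pm)$. Its roots are the $\epsilon_p-\epsilon_q$ with $-m\le p<q\le m$. By (R2) and (R3), it is a subalgebra generated by root vectors of the $2m$ simple arcs it contains. These vectors satisfy the Serre relations of type $A_{2m}$, since $\Delta=R$. Comparing dimensions, $\mathfrak v_{\mathbb C}$ is the algebra of strictly upper triangular matrices.

By (R2), the root spaces of $A$ span $\mathfrak v\ltimes\mathfrak v^*$ modulo $\mathfrak N^\perp$, with brackets (3). By Step 3, $P$ contains exactly the $E_{pq}$ with $\ell(p,q)>m$. So the image $\mathfrak u_A$ of these root spaces in $\mathfrak n$ has complexification $\mathfrak u_m^{\mathbb Z}\otimes\mathbb C$.

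Conjugation exchanges the lines of $e_p$ and $e_{-p-1}$. After rescaling the generators, $\mathfrak u_A\cong\mathfrak u_m$. The $S_x$ act on it through $\mathfrak t_m$, because $e_m$ is dual to the iterated bracket in $\mathfrak v$ of the other generators.

## 6. Completion of the proofs

### Proof of Theorem B

By Step 5, for each $i$ one of $B(i^+0)$ and $B(\infty\,i^-)$ vanishes. So $B(\infty\,0)$ does not occur in $C'$. By (R2),
$$[x,y]=S_xy-S_yx\qquad\text{for }x\in\mathfrak g_0,\ y\in\mathfrak g .$$
Let $\mathfrak h\subset\mathfrak g_0$ be the common kernel of the $S_x$. Its invariant complement in $\mathfrak g_0$ is a space $\mathbb C^l\subset\mathfrak n$ on which the $S_x$ act by rotations. Different $\mathfrak u_A$ commute, since $\Delta=R$. Thus $\mathfrak g$ has the form (1). The $a_i$ map to a basis of $\bigoplus\mathfrak a_{m_j}$, so the projection is onto. Its kernel has even dimension because $\mathfrak g$ does.

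It remains to prove the product statement. Let $\mathfrak d_A$ be spanned by the root spaces of $A$ and the corresponding $a_i,\alpha_i$. The decomposition $\mathfrak d=\bigoplus\mathfrak d_A\oplus B(\infty\,0)$ is orthogonal and invariant under $I$ and $J$. It is compatible with $P$, which is graded and isotropic and contains the $\alpha_i$. So it induces an orthogonal, $J_\pm$-invariant decomposition of $\mathfrak g$.

Let $S'_x$ be the part of $S_x$ with imaginary eigenvalues. It is a skew derivation preserving $I$, $J$ and $P$, so it generates automorphisms of $(G,g,J_\pm)$. The elements $x-S'_x$ form the Lie algebra of another simply transitive group of GK automorphisms. For this algebra the decomposition is a direct sum of ideals, the last one abelian. Hence $G$ is a GK product whose last factor is Euclidean.

Finally, $\mathfrak d_A$ is the orthogonal sum of the $I,J$-invariant spaces $\operatorname{span}(a_i,\alpha_i,x_i,\tilde x_i)$ and $\bigoplus_{\epsilon,\delta}B(k^\epsilon j^\delta)$. In a space of the first kind, $P$ contains $\alpha_i$ and one of $x_i,\tilde x_i$. In a space of the second kind, it contains one block from each pair $B,\mathcal GB$. By (R1), each of these intersections with $P$ is $I$-invariant or $J$-invariant. On the corresponding quotient $J_+=J_-$ or $J_+=-J_-$, respectively. So the factors coming from the $\mathfrak d_A$ are split. ∎

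### Proof of Theorem A

Only the converse remains. We first identify the rational structure of $\mathfrak u=\bigoplus\mathfrak u_A$.

Let $k$ be the field of definition of a component $\mathfrak u_A$. It is totally real, because $c$ preserves every component. By Step 3, $\operatorname{Aut}(\mathbb C/k)$ acts on the simple arcs of $A$ through the whole group $D_n$. This action defines an extension $L/k$. Since $c$ acts as a reflection on every component, $L$ is totally imaginary.

Choose $e_m$ rational over the field of definition of its line, and take its conjugates as the other generators. This identifies the rational form of the Galois orbit of $\mathfrak u_A$ with $\mathfrak u_{L/k}$. Hence $\mathfrak u_{\mathbb Q}=\bigoplus_j\mathfrak u_{L_j/k_j}$, and the unit groups $\mathcal E_j$ have total rank $s$.

Write $G=G_0\ltimes U$ and $N=U\times N_0$, where $U=\exp\mathfrak u$. Both factors of $N$ are rational. The projection $\Gamma_0$ of $\Gamma$ is therefore a lattice in $G_0$. This group has a flat left-invariant metric and dimension $s+2e$ for some $e$. By Bieberbach's theorem we may assume, after passing to finite index, that $\Gamma_0\cong\mathbb Z^{s+2e}$.

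The group $\Gamma_0$ acts on the generators of $\mathfrak u$ by units, Galois-equivariantly, with product $1$ on each component. This gives a homomorphism $\Gamma_0\to\prod\mathcal E_j$. Its image $\mathcal E'$ has rank $s$, because the $\alpha_i$ are independent, and so has finite index. Thus $\Gamma_0\cong\mathcal E'\times\mathbb Z^{2e}$, with the second factor acting trivially on $U$.

Let $v\delta_0\in\Gamma$, with $v\in U$ and $\delta_0\in G_0$. The $U$-component of its commutator with $\gamma$ is $v\gamma v^{-1}\gamma^{-1}$, so this element is rational. The operator $1-\operatorname{Ad}\gamma$ is rational and invertible on $\mathfrak u$. By induction along the central series, $v\mapsto v\gamma v^{-1}\gamma^{-1}$ is a bijection both of $U$ and of $U(\mathbb Q)$. Hence $v\in U(\mathbb Q)$.

Let $\Lambda'$ be the image of $\prod\Lambda_j$ under the automorphism of $U$ that divides all generators by a sufficiently divisible integer. Since $\Gamma$ is finitely generated, it is contained in the lattice $\Gamma_0\ltimes\Lambda'$, necessarily with finite index. So $\Gamma$ is commensurable with
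$$\prod\nolimits_j(\mathcal E_j\ltimes\Lambda_j)\times\mathbb Z^{2e}.$$
By Mostow's theorem, solvmanifolds with isomorphic fundamental groups are diffeomorphic [R, Ch. III]. This finishes the proof. ∎
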